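\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\G}{\hat{\mathbb{G}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\sheaf}[1]{\mathcal{#1}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\newtheoremstyle{thmstyle}{\topsep}{0.5em}{}{}{\bfseries}{:}{0.5em}{}
\theoremstyle{thmstyle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ithm}{Theorem}

\title{Multiplicative 2-cocycles without obstruction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary computation of the scheme of symmetric multiplicative $2$-cocycles in $k$ variables, localized at any prime. The universal cocycle is a product of exponentials, and its universality can be checked on indecomposables. At the prime $2$ this reproves the mod $2$ theorem of Hughes, Lau, and Peterson. It also corrects their $2$-local formula, which is false as printed for $k \ge 4$: the ring they display is the quotient of the true one by twice its torsion ideal.
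\end{abstract}

\maketitle

\section{Introduction}

The scheme $C^k(\G_a;\G_m)$ of symmetric multiplicative $2$-cocycles in $k$ variables comes from the theory of biextensions and cubical structures of Mumford~\cite{Mumford} and Breen~\cite{Breen}. Ando, Hopkins, and Strickland~\cite{AHS} computed it for $k \le 3$ and identified its ring of functions with the homology of $BU\langle 2k\rangle$. Hughes, Lau, and Peterson took up the case of general $k$. They first classified the additive cocycles~\cite{HLP1}, and then used Lubin-Tate cohomology, a spectral sequence, and half-Weil pairings on multiextensions to decide which of these extend at the prime $2$. Their main theorem~\cite[Theorem 1]{HLP2} asserts that the $2$-local ring of functions is
\begin{align*}
H_k = \Z_{(2)}[z_n \mid \nu_2\phi(n,k) \le \nu_2 n] &\otimes \Gamma[b_{n,\gamma_2(n,k)} \mid \nu_2\phi(n,k) > \nu_2 n] \\
&\otimes \Z_{(2)}[b_{n,i} \mid \gamma_2(n,k) < i < D_{n,k}]/\langle 2b_{n,i}, b_{n,i}^2\rangle.
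\end{align*}
Here $n \ge k$, and $\Gamma$ denotes a divided power algebra. The number $\phi(n,k)$ is the greatest common divisor of the multinomial coefficients $\binom{n}{\alpha}$ with $\alpha \in \Z_{>0}^k$ and $|\alpha| = n$, and $D_{n,k}$ counts the partitions of $n$ into $k$ powers of $2$. We write $\nu_p$ for the $p$-adic valuation and $\sigma_p$ for the base-$p$ digit sum, and $\gamma_2(n,k) = \max\{0,\min\{k-\sigma_2(n),\nu_2 n\}\}$.

This assertion cannot be proved as it stands, because its third factor is wrong. Remark~\ref{rem:counter} gives a counterexample that can be checked by hand. We prove the corrected statement, and the proof is the same at every prime.

\begin{ithm}\label{thm:main}
Let $p$ be a prime and $k \ge 2$. For $n \ge k$, consider the partitions of $n$ into at least $k$ powers of $p$. Let $P_n$ be the set of those with the fewest parts, and let $e_n$ be the number of members of $P_n$ having a part equal to $1$. There is an isomorphism of graded rings
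\begin{align*}
\sheaf{O}(\spec \Zp \times C^k(\G_a;\G_m)) \cong \Zp[z_n \mid \nu_p\phi(n,k) \le \nu_p n] &\otimes \Gamma[b_n \mid \nu_p\phi(n,k) > \nu_p n] \\
&\otimes \Gamma[c_{n,i} \mid 1 \le i < e_n]/\langle pc_{n,i}\rangle,
\end{align*}
where $z_n$, $b_n$, and $c_{n,i}$ have degree $n \ge k$.
\end{ithm}

This determines exactly how much of the earlier statement holds.

\begin{ithm}\label{thm:two}
Let $A$ be the ring of Theorem~\ref{thm:main} for $p=2$, and let $J$ be its torsion ideal.
\begin{enumerate}
\item For every $k \ge 2$ there is an isomorphism of rings $A/2J \cong H_k$. In particular $A \otimes \F_2 \cong H_k \otimes \F_2$, which is~\cite[Theorem 7.7]{HLP2}.
\item If $k \le 3$, then $A \cong H_k$. If $k \ge 4$, then $A$ has elements of additive order $2^j$ for every $j$, and is not isomorphic to $H_k$.
\end{enumerate}
\end{ithm}

The proof of Theorem~\ref{thm:main} has three steps. First, we compute the indecomposables of the left-hand side by splitting and merging partitions. Next, we exponentiate additive cocycles to obtain a multiplicative cocycle over the right-hand side, whose classifying map is an isomorphism on indecomposables. Finally, each relation on the right says that $p$ times a generator is decomposable, and for such a target an isomorphism on indecomposables is always an isomorphism. We therefore never have to show that a cocycle is obstructed. No result of~\cite{AHS,HLP1,HLP2} is assumed.

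\subsection{Acknowledgements}

The plan of building a universal cocycle from Artin-Hasse and divided power exponentials is that of~\cite[Section 3]{AHS} for $k \le 3$. The same paper is the source of the Artin-Hasse cocycles, the formula for $\nu_p\phi(n,k)$, and the idea of describing cocycles by symmetric powers of an augmentation ideal. Theorem~\ref{thm:additive} is a form of the additive classification of~\cite{HLP1} and~\cite[Theorem 4.9]{HLP2}, which for $k=2$ is due to Lazard~\cite{Lazard}. The split-and-merge move in our proof of it appears in~\cite[Lemma 7.4]{HLP2}. The integrality argument in Lemma~\ref{lem:AH} is the usual one of Dieudonn\'e and Dwork. Our contribution is the cocycle over $\Gamma[c]/\langle pc\rangle$ in Lemma~\ref{lem:PD}, together with the observation that it lets the formal Lemma~\ref{lem:recognition} replace the obstruction theory.

\section{Cocycles and divided powers}

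Fix $p$ and $k \ge 2$, and abbreviate $\nu = \nu_p$ and $\sigma = \sigma_p$. All rings are commutative $\Zp$-algebras. Graded rings $B$ are nonnegatively graded with $B_0 = \Zp$, and $QB = B_+/B_+^2 = \bigoplus_n Q_nB$ is the module of indecomposables.

\begin{defn}
Write $\w = (x_3,\ldots,x_k)$. A \emph{multiplicative cocycle} over $R$, or $R$-point of $C^k(\G_a;\G_m)$, is a symmetric series $u \in 1 + x_1\cdots x_k R[[x_1,\ldots,x_k]]$ such that
\[
\frac{u(x_1,x_2,\w)\,u(x_0,x_1+x_2,\w)}{u(x_0+x_1,x_2,\w)\,u(x_0,x_1,\w)} = 1.
\]
An \emph{additive cocycle} is a symmetric polynomial $f$, divisible by $x_1\cdots x_k$, such that
\[
\delta f := f(x_1,x_2,\w) - f(x_0+x_1,x_2,\w) + f(x_0,x_1+x_2,\w) - f(x_0,x_1,\w) = 0.
\]
\end{defn}

\begin{rem}
It would be equivalent to normalize $u$ only by $u(0,\ldots,0)=1$. Indeed, setting $x_0=x_1=0$ shows that $u(0,x_2,\w)$ is independent of $x_2$, and hence constant by symmetry.
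\end{rem}

\begin{defn}
Let $A = \sheaf{O}(\spec\Zp \times C^k(\G_a;\G_m))$. This ring is generated by the coefficients of $u = 1 + \sum_\alpha a_\alpha \x^\alpha$, with $\alpha \in \Z_{>0}^k$, subject to symmetry and the cocycle equation. It is graded by $\deg a_\alpha = |\alpha|$.
\end{defn}

Modulo decomposables the cocycle equation becomes $\delta(\sum a_\alpha\x^\alpha) = 0$. This holds automatically when one of the variables is zero. So $QA$ is generated by the $a_\alpha$, subject to symmetry in $\alpha$ and
\begin{equation}\label{eq:linear}
\binom{i+j}{i} a_{i+j,\,l,\,\beta} = \binom{j+l}{j} a_{i,\,j+l,\,\beta} \qquad (i,j,l \ge 1,\ \beta \in \Z_{>0}^{k-2}).
\end{equation}
We identify $\Hom(Q_nA,R)$ with the module of additive cocycles over $R$ that are homogeneous of degree $n$.

\begin{defn}
The divided power algebra $\Gamma[t] \subset \Q[t]$ is the $\Zp$-span of the elements $t^{[i]} = t^i/i!$. Divided power algebras on several generators are tensor products of copies of $\Gamma[t]$.
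\end{defn}

Put $y_j = t^{p^j}/p^{(p^j-1)/(p-1)}$, so that $y_j^p = py_{j+1}$. If $n$ has base-$p$ digits $n_j$, then $\prod_j y_j^{n_j}$ is a unit multiple of $t^{[n]}$, by Legendre's formula $\nu(n!) = \sum_j n_j(p^j-1)/(p-1)$. The relations $y_j^p = py_{j+1}$ reduce every monomial to a multiple of one of these, and therefore
\begin{equation}\label{eq:gamma}
\Gamma[t] = \Zp[y_0,y_1,\ldots]/\langle py_{j+1} - y_j^p \mid j \ge 0\rangle.
\end{equation}
The ring $\Gamma[t]/\langle pt\rangle$ has the one further relation $py_0 = 0$. The next lemma thus applies to both rings.

\begin{lem}\label{lem:recognition}
Let $S$ be a graded polynomial ring over $\Zp$ on generators of positive degree. For each $y$ in some subset of the generators, let $r_y = py - d_y$, where $d_y \in S_+^2$ is homogeneous of the same degree as $y$. Put $T = S/\langle r_y\rangle$. If $f\colon B \to T$ is a map of graded rings and $Qf$ is an isomorphism, then $f$ is an isomorphism.
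\end{lem}
\begin{proof}
By induction on degree, a graded map that is onto on indecomposables is onto. So $f$ is onto, and the projection $S \to T$ lifts to a graded map $g\colon S \to B$. As $Qf$ is bijective, $Qg$ is onto, and hence so is $g$. It remains to show that $g(r_y) = 0$, which we do by induction on $n = \deg y$.

The element $g(r_y)$ is killed by $f$, so it is decomposable. Hence $g(r_y) = g(h)$ for some $h \in S_+^2$ of degree $n$. Since $h$ vanishes in $T$, we can write
\[
h = \sum_{\deg y' = n} m_{y'} r_{y'} + h',
\]
where $m_{y'} \in \Zp$ and $h'$ lies in the ideal generated by the relations of degree less than $n$. Both $h$ and $h'$ are decomposable, so comparing linear terms in $S$ gives $pm_{y'} = 0$, that is, $m_{y'}=0$. Thus $g(r_y) = g(h')$, which is zero by induction.
\end{proof}

\section{Calculations tangent to $C^k(\G_a;\G_m)$}

\subsection{Calculation of $QA$}

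\begin{defn}
From now on, a \emph{partition} is a partition into powers of $p$. To \emph{split} a part $p^{j+1}$ is to replace it by $p$ parts $p^j$, and \emph{merging} is the reverse operation. Every partition of $n$ is obtained from the base-$p$ expansion by some number $h$ of splittings. We call $h$ its \emph{height}; the partition then has $\sigma(n) + (p-1)h$ parts. It has at least $k$ parts exactly when $h \ge s_n$, where
\[
s_n = \max\left\{0, \left\lceil \frac{k-\sigma(n)}{p-1}\right\rceil\right\}.
\]
Thus $P_n$ is the set of partitions of $n$ of height $s_n$, and it is nonempty exactly when $n \ge k$. Note that $s_{pn} = s_n$.
\end{defn}

\begin{lem}\label{lem:presentation}
The module $Q_nA$ has a presentation with one generator $[\lambda]$ for each partition $\lambda$ of $n$ of height at least $s_n$, and one relation $[\mu] = p[\lambda]$ whenever $\mu$ is obtained from such a $\lambda$ by one splitting.
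\end{lem}
\begin{proof}
Let $I$ be the augmentation ideal of $\Gamma[t]$, and identify $a_\alpha$ with $t^{[\alpha_1]} \otimes \cdots \otimes t^{[\alpha_k]}$. By \eqref{eq:linear}, $QA$ is the quotient of $I^{\otimes k}$ by symmetry and by the relations $fg \otimes h \otimes \cdots = f \otimes gh \otimes \cdots$ for $f,g,h \in I$. By \eqref{eq:gamma}, it is therefore presented by the $k$-tuples of nonconstant monomials in the $y_j$, with three kinds of relation:
\begin{enumerate}
\item[(a)] entries may be permuted;
\item[(b)] a variable may be moved between entries, provided that no entry becomes constant;
\item[(c)] replacing a factor $y_{j+1}$ by $y_j^p$ multiplies the tuple by $p$.
\end{enumerate}
Relations (a) and (b) identify precisely the tuples with the same product. This is clear if the product has exactly $k$ factors. If it has more, move variables into the first entry until every other entry is a single variable. Any two such arrangements are connected by permutations and the exchanges $(my_i, y_j) \sim (m, y_iy_j) \sim (my_j, y_i)$.

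Write $[\lambda]$ for the class of the tuples with product $\prod_{p^j \in \lambda} y_j$. Then (c) is the stated relation.
\end{proof}

\begin{defn}
For $X \subseteq \{1,\ldots,k\}$ put $x_X = \sum_{i \in X} x_i$. For $n \ge k$ define
\[
\zeta_n = p^{-s_n}\sum_X (-1)^{k-|X|} x_X^n = p^{-s_n}\sum_{\alpha \in \Z_{>0}^k,\ |\alpha| = n}\binom{n}{\alpha}\x^\alpha.
\]
\end{defn}

\begin{cor}\label{cor:zeta}
We have $\nu\phi(n,k) = s_n$. The polynomial $\zeta_n$ is an additive cocycle over $\Zp$, and as a functional on $Q_nA$ it sends $[\lambda]$ to a unit for every $\lambda \in P_n$.
\end{cor}
\begin{proof}
Multiplication $I^{\otimes k} \to I$ induces a map $Q_nA \to \Zp\, t^{[n]}$. It sends $a_\alpha$ to $\binom{n}{\alpha}t^{[n]}$. If $\lambda$ has height $h$, it sends $[\lambda]$ to a unit multiple of $p^h t^{[n]}$. Its image is therefore generated both by $\phi(n,k)t^{[n]}$ and by $p^{s_n}t^{[n]}$. Dividing the map by the latter generator gives $\zeta_n$.
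\end{proof}

\begin{thm}\label{thm:additive}
For $n \ge k$ we have $Q_nA \cong \Zp \oplus (\Z/p)^{|P_n|-1}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:presentation}, the classes $[\lambda]$ with $\lambda \in P_n$ generate $Q_nA$ and form a basis of $Q_nA \otimes \F_p$. They have infinite order by Corollary~\ref{cor:zeta}. So it suffices to show that $p[\lambda]$ is the same for all $\lambda \in P_n$.

Suppose that $\lambda$ has at least $p$ parts $p^a$ and also a part $p^b$ with $b \ge a+2$. Split $p^b$, and then merge $p$ copies of $p^a$. The result $\lambda' \in P_n$ satisfies $p[\lambda'] = p[\lambda]$, and it is lexicographically smaller than $\lambda$ when parts are listed in decreasing order. Repeating this, we reach a member of $P_n$ that admits no such move.

There is only one such member. Suppose that $\lambda$ and $\lambda'$ are two, and let $p^a$ be the smallest part whose multiplicities $m$ and $m'$ in them differ, say with $m > m'$. The parts of size at least $p^a$ have the same number and the same sum $Np^a$ in both partitions. Since $m \equiv N \equiv m' \pmod p$, we have $m \ge p$, so $\lambda$ has no part larger than $p^{a+1}$. Hence $\lambda$ has exactly $m + (N-m)/p$ parts of size at least $p^a$. But $\lambda'$ has at most $m' + (N-m')/p$, which is fewer.
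\end{proof}

\subsection{Calculation of the Frobenius}

Let $Z_n = \Hom(Q_nA,\F_p)$ be the space of additive cocycles of degree $n$ over $\F_p$. It has dimension $|P_n|$. The Frobenius $F(f) = f^p$ is a linear injection $Z_{n/p} \to Z_n$, where we take $Z_{n/p} = 0$ and $P_{n/p} = \emptyset$ if $p \nmid n$. A bar will denote reduction modulo $p$, and $\x^p = (x_1^p,\ldots,x_k^p)$.

\begin{lem}\label{lem:congruence}
If $n \ge k$ and $s_n \le \nu n$, then $\zeta_{np^j}(\x) \equiv \zeta_{np^{j-1}}(\x^p) \pmod{p^j}$ for all $j \ge 1$.
\end{lem}
\begin{proof}
We have $x_X^p \equiv \sum_{i \in X} x_i^p \pmod p$. Raising both sides to the power $np^{j-1}$ gives a congruence modulo $p^{\nu n + j}$. Take the signed sum over $X$ and divide by $p^{s_n}$.
\end{proof}

\begin{lem}\label{lem:basis}
There are elements $\bar\tau_{n,i} \in Z_n$, for $1 \le i < e_n$, such that the following cocycles form a basis of $\bigoplus_n Z_n$, with $n \ge k$ and $j \ge 0$:
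\[
\bar\zeta_n \quad (s_n \le \nu n), \qquad\qquad \bar\zeta_n^{\,p^j} \quad (s_n > \nu n), \qquad\qquad \bar\tau_{n,i}^{\,p^j}.
\]
\end{lem}
\begin{proof}
Division by $p$ matches the members of $P_n$ having no part $1$ with the members of $P_{n/p}$. So $FZ_{n/p}$ has codimension $e_n$ in $Z_n$. Starting from the base-$p$ expansion of $n$, the least number of splittings that produces a part $1$ is $\nu n$, and such a part survives further splitting. Hence, for $n \ge k$, we have $e_n > 0$ exactly when $s_n \ge \nu n$.

In that case choose $\lambda \in P_n$ with a part $1$, and represent $[\lambda]$ by a tuple with first entry $y_0 = t$. This shows that $[\lambda]$ is a multiple of some $a_\alpha$ with $\alpha_1 = 1$. By Corollary~\ref{cor:zeta}, the monomial $\x^\alpha$ occurs in $\bar\zeta_n$, so $\bar\zeta_n \notin FZ_{n/p}$. Choose the $\bar\tau_{n,i}$ to complete $\bar\zeta_n$ to a basis of $Z_n/FZ_{n/p}$.

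By induction on degree, the $\bar\zeta_m^{\,p^j}$ with $m \ge k$ and $s_m \ge \nu m$, together with the $\bar\tau_{m,i}^{\,p^j}$, form a basis of $\bigoplus_n Z_n$. When $s_m = \nu m$, Lemma~\ref{lem:congruence} gives $\bar\zeta_m^{\,p^j} = \bar\zeta_{mp^j}$. These indices $mp^j$ run once through all $n \ge k$ with $s_n \le \nu n$. Indeed, if $s_n < \nu n$ then $e_n = 0$, so $P_{n/p}$ is nonempty and $n/p \ge k$; thus we may divide by $p$ until equality holds.
\end{proof}

Lift each $\bar\tau_{n,i}$ to a polynomial $\tau_{n,i}$ with coefficients in $\{0,\ldots,p-1\}$. This lift is symmetric, homogeneous of degree $n$, and divisible by $x_1\cdots x_k$, and $\delta\tau_{n,i}$ is divisible by $p$.

\section{Exponential cocycles}

Over a $\Q$-algebra, $\exp$ carries additive cocycles to multiplicative ones. We use this in three ways, one for each family in Lemma~\ref{lem:basis}.

\begin{lem}\label{lem:AH}
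If $n \ge k$ and $s_n \le \nu n$, then
\[
E_n(z) = \exp\Bigl(\sum_{j \ge 0} p^{-j} z^{p^j}\zeta_{np^j}\Bigr)
\]
is a multiplicative cocycle over $\Zp[z]$, congruent to $1 + z\zeta_n$ modulo $z^2$.
\end{lem}
\begin{proof}
Only integrality needs proof, and by homogeneity we may set $z = 1$. Write $U = E_n(1) = \exp g$. By Lemma~\ref{lem:congruence}, $pg(\x) - g(\x^p) = ph$ for a series $h$ over $\Zp$ without constant term. Thus $U^p = U(\x^p)\exp(ph)$. Moreover $\exp(ph) \equiv 1 \pmod p$, because $p^i/i! \in p\Zp$ for $i \ge 1$.

Let $d \ge 1$, and suppose that the part $V$ of $U$ of degree less than $d$ is integral. Comparing terms of degree $d$ gives $pU_d + (V^p)_d \equiv V(\x^p)_d \pmod p$. Since $V^p \equiv V(\x^p) \pmod p$, the term $U_d$ is integral too.
\end{proof}

\begin{lem}\label{lem:PD}
The series $\exp(b\zeta_n) = \sum_m b^{[m]}\zeta_n^m$ is a multiplicative cocycle over $\Gamma[b]$. The series $\exp(c\tau_{n,i}) = \sum_m c^{[m]}\tau_{n,i}^m$ is a multiplicative cocycle over $\Gamma[c]/\langle pc\rangle$.
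\end{lem}
\begin{proof}
The first claim can be checked in $\Q[b]$. For the second, write $\delta\tau_{n,i} = ph$ with $h$ integral. Over $\Gamma[c]$, the left side of the cocycle equation is $\exp(pch) = \sum_m p^m c^{[m]}h^m$. For $m \ge 1$ we have $p^m c^{[m]} = (p^{m-1}/m)\,c^{[m-1]}\cdot pc$, and $p^{m-1}/m \in \Zp$. So this series is $1$ modulo $pc$.
\end{proof}

\section{The calculation of $C^k(\G_a;\G_m) \times \spec\Zp$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be the ring on the right side of the theorem, and recall that $\nu\phi(n,k) = s_n$. By Lemmas~\ref{lem:AH} and~\ref{lem:PD},
\[
u = \prod_{s_n \le \nu n} E_n(z_n) \cdot \prod_{s_n > \nu n}\exp(b_n\zeta_n) \cdot \prod_{n,i}\exp(c_{n,i}\tau_{n,i})
\]
is a multiplicative cocycle over $T$. The coefficient of $\x^\alpha$ involves only finitely many factors and has degree $|\alpha|$. So $u$ is classified by a graded map $f\colon A \to T$. By \eqref{eq:gamma}, $T$ has a presentation of the kind required in Lemma~\ref{lem:recognition}, and it suffices to show that $Qf$ is an isomorphism.

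The same presentation shows that $QT$ is a direct sum of cyclic modules. There is a copy of $\Zp$ on each $z_n$ and each $b_n$, and a copy of $\Z/p$ on each $b_n^{[p^j]}$ with $j \ge 1$ and each $c_{n,i}^{[p^j]}$ with $j \ge 0$. All other divided powers of positive degree are decomposable. So, modulo decomposables,
\[
u - 1 \equiv \sum_{s_n \le \nu n} z_n\zeta_n + \sum_{s_n > \nu n}\ \sum_{j \ge 0} b_n^{[p^j]}\zeta_n^{p^j} + \sum_{n,i}\ \sum_{j \ge 0} c_{n,i}^{[p^j]}\tau_{n,i}^{p^j}.
\]
This says that the transpose of $Q_nf \otimes \F_p$ carries the basis dual to our generators to the basis of $Z_n$ given by Lemma~\ref{lem:basis}. Hence $Q_nf \otimes \F_p$ is an isomorphism, and $Q_nf$ is onto by Nakayama's lemma.

Both modules vanish for $n < k$. For $n \ge k$, we now know that $Q_nT$ has $|P_n|$ cyclic summands, of which one is $\Zp$ and the rest are $\Z/p$. By Theorem~\ref{thm:additive} it is isomorphic to $Q_nA$. A surjection between isomorphic Noetherian modules is bijective, so $Q_nf$ is an isomorphism.
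\end{proof}

It remains to compare the answer at $p=2$ with $H_k$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The first two tensor factors of $A$ and $H_k$ agree, and they are free $\Z_{(2)}$-modules. In $\Gamma[c]/\langle 2c\rangle$, the element $c^{[m]}$ with $m \ge 1$ has order $2^{\nu m+1}$, since $2c\cdot c^{[m-1]} = 2m\,c^{[m]}$. So $J$ is generated by the $c_{n,i}^{[m]}$ with $m \ge 1$. By \eqref{eq:gamma}, passing to $A/2J$ replaces each factor $\Gamma[c]/\langle 2c\rangle$ by
\[
\Z_{(2)}[y_0,y_1,\ldots]/\langle 2y_j, y_j^2\rangle.
\]
This has the form of the third factor of $H_k$, so for (1) we need only count generators.

Let $k \le 3$. An integer has at most one partition into $k-1$ powers of $2$, so $e_n \le 1$ and $A$ has no third factor. Also $D_{n,k} \le 1$ unless $k=3$ and $n = 2^a + 2^b$ with $a > b \ge 1$, and in that case $D_{n,3} = 2$ and $\gamma_2(n,3) = 1$. So $H_k$ has no third factor either, and $A = A/2J \cong H_k$.

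Let $k \ge 4$, and let $\rho = (2,\ldots,2,1)$ have $k-3$ parts. For each $a \ge 0$,
\[
(2^{a+2},2^a,2^a,\rho) \qquad\text{and}\qquad (2^{a+1},2^{a+1},2^{a+1},\rho)
\]
are distinct partitions of the same odd number $n$ into $k$ parts. For these infinitely many $n$ we have $e_n = D_{n,k} \ge 2$ and $\gamma_2(n,k) = 0$. The third factors of $A/2J$ and $H_k$ thus both have countably infinitely many generators, which proves (1). Finally, $\Gamma[c]/\langle 2c\rangle$ is a retract of $A$, so $A$ has elements of every order $2^j$. The torsion of $H_k$ is killed by $2$, which proves (2).
\end{proof}

\begin{rem}
The isomorphism $A/2J \cong H_k$ can be made to respect degrees after a small change to the index range in $H_k$. Let $\gamma'(n,k)$ be the number of generators $b_m^{[2^j]}$ of degree $n$ with $j \ge 1$. By the proof of Theorem~\ref{thm:main}, there are $|P_n| - 1 - \gamma'(n,k)$ generators $c_{m,i}^{[2^j]}$ of degree $n$. Now $|P_n| = D_{n,k}$ if $\sigma_2(n) \le k$, and otherwise $|P_n| = 1$ and $D_{n,k} = 0$. So these generators are indexed by $\gamma'(n,k) < i < D_{n,k}$.

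The number $\gamma_2(n,k)$ counts the $j \ge 1$ for which $m = n/2^j$ is an integer with $s_m > \nu_2 m$, while $\gamma'(n,k)$ also requires $m \ge k$. For example, $D_{8,5} = 2$ and $\gamma'(8,5) = 0$, whereas $\gamma_2(8,5) = 3$.
\end{rem}

\section{Outro}

We close with a direct check that a correction to~\cite[Theorem 1]{HLP2} is needed, and with the reason for the discrepancy.

\begin{rem}\label{rem:counter}
This argument does not use Theorem~\ref{thm:main}. Take $p=2$ and $k=4$. The ring $A$ has no decomposables below degree $8$, so the relations \eqref{eq:linear} of degree $7$ hold in $A$ itself. They include $6a_{4111} = 3a_{3211} = 2a_{2221}$. Hence $v = 3a_{4111} - a_{2221}$ satisfies $2v = 0$.

Let $R = \Z_{(2)} \oplus (\Z/2)c \oplus (\Z/4)c'$, with $c^2 = 2c'$ and $cc' = c'^2 = 0$. The polynomial $\varepsilon(x) = 1 + cx + c'x^2$ satisfies $\varepsilon(x+y) = \varepsilon(x)\varepsilon(y)$ and $\varepsilon(2x) = 1$. The polynomial
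\[
\tau = x_1x_2x_3x_4(x_1^3+x_2^3+x_3^3+x_4^3)
\]
is additive in each variable modulo $2$, so $\varepsilon(\tau)$ is a multiplicative cocycle over $R$. Its classifying map sends $v$ to $c$, and $c^2 \ne 0$. Thus $A$ has a torsion element with nonzero square. In $H_4$, the torsion ideal is generated by elements $b$ with $2b = b^2 = 0$, so every torsion element squares to zero. Hence $A \not\cong H_4$.
\end{rem}

\begin{rem}
The discrepancy arises in the passage from $\F_2$ to $\Z_{(2)}$ in~\cite[Corollary 7.8]{HLP2}. Consider the relation $c^2 = 2c^{[2]}$. A calculation over $\F_2$ sees it as $c^2 = 0$, and the additive classification sees it as $2c^{[2]} = 0$. The ring $H_k$ imposes both of these equations, while $A$ satisfies only the single relation from which they come. Having just one relation for each torsion generator of $QA$ is also what makes Lemma~\ref{lem:recognition} applicable.
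\end{rem}

\end{document}
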